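\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\gmtl}{\mathsf{GMTL}}
\newcommand{\mtl}{\mathsf{MTL}}
\newcommand{\smtl}{\mathsf{SMTL}}
\newcommand{\imtl}{\mathsf{IMTL}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\gen}{\mathbb{V}}
\newcommand{\Ext}{\mathbf{E}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{The splitting algebras of monoidal t-norm logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the splitting algebras of the variety of MTL-algebras. They are the two-element chain and the finite chains in which multiplication by the coatom $c$ skips an element, meaning that $cb<a<b$ for some $a$ and $b$. The same criterion holds for prelinear semihoops. It also holds for pseudocomplemented and for involutive MTL-algebras, with one further splitting algebra in each case. All conjugate varieties are axiomatized explicitly, and each of the four varieties is generated by its splitting algebras. To show that the list is complete, we represent the chains that do not skip by triples consisting of a smaller chain and two integer-valued functions, and then perturb these functions.
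\end{abstract}

\maketitle

\section{Introduction}

Splittings entered the study of varieties through Jankov's work on Heyting algebras \cite{Jankov} and McKenzie's work on lattices \cite{McKenzie}. A subdirectly irreducible algebra $\alg A$ splits a variety $\V$ if $\V$ has a largest subvariety omitting $\alg A$. In logical terms, one axiom then decides which extensions have $\alg A$ as a model. Every finite subdirectly irreducible Heyting algebra splits the variety of Heyting algebras. The analogous statement holds for commutative integral residuated lattices satisfying $x^{n+1}=x^n$ for a fixed $n$ (see \cite{BGS}). Without a bound on powers the situation changes: Kowalski and Ono \cite{KO} proved that the variety of bounded commutative integral residuated lattices is split only by the two-element Boolean algebra. Davey, Kowalski, and Taylor \cite{DKT} later obtained non-splitting theorems for many related varieties.

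In fuzzy logic, the available classifications rest on divisibility. Aglian\`o described splitting algebras for varieties of GBL-algebras and BL-algebras \cite{Ag1,Ag2}, and Aglian\`o and Ugolini transferred such results to varieties generated by rotations of basic hoops \cite{AU1}. They also studied the weaker property of strict join irreducibility \cite{AU2}. The arguments for BL-algebras use the decomposition of chains into ordinal sums of Wajsberg hoops. No comparable description is available for MTL-algebras, the algebraic semantics of the logic of left-continuous t-norms \cite{EG}. To our knowledge, the splitting algebras of this variety have not previously been determined.

We solve this problem, together with its counterparts for prelinear semihoops and for pseudocomplemented and involutive MTL-algebras. The answer can be read from one row of the multiplication table. Apart from three small exceptions, a finite chain with coatom $c$ is a splitting algebra exactly when it has elements $a,b$ with $cb<a<b$ (Theorem~\ref{thm:main}). Consequently, every finite MTL-chain embeds in a splitting algebra, in sharp contrast with the theorem of Kowalski and Ono.

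Two ingredients come from earlier work. Our conjugate identities are diagram identities of the kind used in \cite{Jankov,KO}. The new point is that, for the chains just described, the fourth power of the diagram always suffices. Our negative results follow the strategy of \cite{KO,DKT}, in which an algebra is approximated by algebras whose coatoms have ever longer sequences of distinct powers. Here the approximating algebras must be chains, and we give a construction that produces them whenever they exist.

Section~\ref{sec:prelim} collects the facts about MTL-algebras and splittings that we use. Section~\ref{sec:identities} proves the positive half of the classification. Section~\ref{sec:triples} represents the remaining finite chains by triples, and Section~\ref{sec:perturb} shows how these triples can be perturbed. The classification and its consequences appear in Section~\ref{sec:main}.

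\section{Preliminaries}\label{sec:prelim}

The standard facts about residuated lattices recalled here can be found in \cite{GJKO}. We write $\NN=\{0,1,2,\dots\}$.

\subsection{MTL-algebras and their filters}

A \emph{GMTL-chain} is an algebra $(A,\wedge,\vee,\cdot,\to,1)$ in which $(A,\wedge,\vee)$ is a totally ordered lattice with greatest element $1$, $(A,\cdot,1)$ is a commutative monoid, and
\[
xy\le z\iff y\le x\to z .
\]
Multiplication is then order-preserving. Conversely, a finite totally ordered commutative monoid with order-preserving multiplication and greatest element $1$ is a GMTL-chain in a unique way. The GMTL-chains generate the variety $\gmtl$ of \emph{prelinear semihoops}. We abbreviate $(x\to y)\wedge(y\to x)$ by $x\leftrightarrow y$.

An \emph{MTL-chain} is a GMTL-chain expanded by a constant $0$ naming a least element. These chains generate the variety $\mtl$. Put $\neg x=x\to 0$. The subvarieties $\smtl$ and $\imtl$ of $\mtl$ are defined by $x\wedge\neg x=0$ and by $\neg\neg x=x$, respectively. An MTL-chain lies in $\smtl$ if and only if it has no zero divisors. A finite GMTL-chain has a least element, so we may regard it in either signature. The word \emph{chain} always means a GMTL-chain or an MTL-chain.

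Four small chains will be needed:
\begin{itemize}
\item $\alg 2$, the two-element chain;
\item $\alg G_3$, the chain $0<c<1$ with $c^2=c$;
\item $\alg N_4$, the involutive chain $0<\neg c<c<1$ with $c^2=c$;
\item $\alg D_4$, the chain $0<a<c<1$ with $xy=0$ whenever $x,y\neq 1$.
\end{itemize}

A \emph{filter} is an upward-closed submonoid. Filters correspond bijectively to congruences, with $F$ corresponding to $\{(x,y):x\leftrightarrow y\in F\}$. The filter generated by an element $d$ is $\{x: d^m\le x\text{ for some }m\in\NN\}$. The varieties above are congruence distributive and have the congruence extension property, and their subdirectly irreducible members are chains.

Let $\alg A$ be a nontrivial finite chain with coatom $c$. The least element of any filter of $\alg A$ is idempotent, and every filter other than $\{1\}$ contains $c$. Hence $\alg A$ is subdirectly irreducible, and a homomorphism defined on $\alg A$ is injective unless it sends $c$ to $1$.

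Each of $\mtl$, $\smtl$, and $\imtl$ is generated by its finite members, and hence by its finite chains (see \cite{CMM}). The same follows for $\gmtl$, because adjoining a new absorbing least element embeds any GMTL-chain in the reduct of an MTL-chain.

\subsection{Splitting algebras}

We write $\gen(\mathcal K)$ for the variety generated by a class $\mathcal K$. A subdirectly irreducible member $\alg A$ of a variety $\V$ \emph{splits} $\V$ if there is a largest subvariety of $\V$ not containing $\alg A$. This subvariety is the \emph{conjugate variety} of $\alg A$. The next lemma is well known; compare \cite{McKenzie}.

\begin{lemma}\label{lem:basic}
Let $\V$ be a subvariety of $\gmtl$ or $\mtl$, and let $\alg A\in\V$ be subdirectly irreducible.
\begin{enumerate}
\item If $\alg A$ splits $\V$, $\mathcal K\subseteq\V$, and $\alg A\in\gen(\mathcal K)$, then $\alg A\in\gen(\alg C)$ for some $\alg C\in\mathcal K$.
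\item If $\alg A\in\gen(\alg C)$ with $\alg C$ finite, then $\alg A$ embeds in a quotient of $\alg C$.
\item If $\V$ is generated by finite algebras and $\alg A$ splits $\V$, then $\alg A$ is a finite chain.
\item Suppose that an identity $\varepsilon$ fails in $\alg A$, and that $\alg A\in\gen(\alg C)$ for every chain $\alg C\in\V$ in which $\varepsilon$ fails. Then $\alg A$ splits $\V$, and $\varepsilon$ axiomatizes the conjugate variety relative to $\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the conclusion of (1) failed, the conjugate variety would contain $\mathcal K$, and hence $\alg A$. Part (2) follows from J\'onsson's lemma and the congruence extension property, and (3) follows from (1) and (2). For (4), the subvariety defined by $\varepsilon$ omits $\alg A$. Any subvariety in which $\varepsilon$ fails has a subdirectly irreducible member in which $\varepsilon$ fails. This member is a chain, so that subvariety contains $\alg A$.
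\end{proof}

\section{Conjugate identities}\label{sec:identities}

The classification is governed by the following distinction.

\begin{definition}
Let $\alg A$ be a nontrivial finite chain with coatom $c$. We say that $\alg A$ \emph{skips} if there are $a,b\in A$ with $cb<a<b$. Otherwise we call $\alg A$ \emph{gradual}.
\end{definition}

For instance, $\alg D_4$ skips, since $c\cdot c<a<c$. Every nontrivial finite BL-chain is gradual, because there $a<b$ implies $a=b(b\to a)\le bc$.

Given a finite chain $\alg A$, take a variable $p_x$ for each $x\in A$. The \emph{diagram} $\Delta_{\alg A}$ is the meet of the terms
\[
(p_x\star p_y)\leftrightarrow p_{x\star y}\qquad (x,y\in A,\ \star\in\{\wedge,\vee,\cdot,\to\}),
\]
the term $p_1\leftrightarrow 1$ and, if $0$ is in the signature, the term $p_0\leftrightarrow 0$.

\begin{lemma}\label{lem:four}
Let $\alg A$ be a finite chain that skips, with coatom $c$. Let $\alg C$ be any chain, let $h\colon A\to C$ be any map, and let $d$ be the value of $\Delta_{\alg A}$ under the assignment $p_x\mapsto h(x)$. If $d^m\le h(c)$ for some $m\in\NN$, then $d^4\le h(c)$.
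\end{lemma}

\begin{proof}
By the definition of $d$ and residuation, for all $x,y\in A$ we have
\begin{align}
d\cdot h(x)h(y)&\le h(xy),\label{eq:prod}\\
d\cdot(h(x)\to h(y))&\le h(x\to y),\label{eq:res}\\
d\cdot h(x)&\le h(y)\quad\text{if }x\le y.\label{eq:ord}
\end{align}
The last inequality comes from $d\cdot h(x\wedge y)\le h(x)\wedge h(y)$.

Choose $a,b\in A$ with $cb<a<b$. Both $b\to a$ and $a\to cb$ are strictly below $1$. Both are at least $c$, since $cb\le a$ and $ca\le cb$. Thus
\[
b\to a=c=a\to cb .
\]

The hypothesis, together with \eqref{eq:prod} and \eqref{eq:ord}, gives
\[
d^{m+2}h(b)\le d^2h(c)h(b)\le d\,h(cb)\le h(a).
\]
So there is a least $j\in\NN$ with $d^jh(b)\le h(a)$. By \eqref{eq:res},
\[
d^{j+1}\le d\cdot(h(b)\to h(a))\le h(c).
\]
If $j=0$, then $d^4\le d\le h(c)$. If $j>0$, then $h(a)\le d^{j-1}h(b)$, because $j$ is minimal and $\alg C$ is totally ordered. Hence
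\[
d^3h(a)\le d^{j+2}h(b)\le d\,h(c)h(b)\le h(cb).
\]
Applying \eqref{eq:res} once more, we obtain
\[
d^4\le d\cdot(h(a)\to h(cb))\le h(a\to cb)=h(c).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:skip}
Let $\V$ be a subvariety of $\gmtl$ or $\mtl$, and let $\alg A\in\V$ be a finite chain that skips, with coatom $c$. Then $\alg A$ splits $\V$, and its conjugate variety is axiomatized relative to $\V$ by
\[
(\Delta_{\alg A})^4\le p_c .
\]
\end{theorem}

\begin{proof}
The identity fails in $\alg A$ under $p_x\mapsto x$, since the diagram then takes the value $1$. Suppose that it fails in a chain $\alg C$ under $p_x\mapsto h(x)$. Let $d$ be the value of $\Delta_{\alg A}$, and let $F$ be the filter generated by $d$. By Lemma~\ref{lem:four}, $h(c)\notin F$. Every term of the meet $\Delta_{\alg A}$ takes its value in $F$, so $x\mapsto h(x)/F$ is a homomorphism $\alg A\to\alg C/F$. It does not send $c$ to $1$, and is therefore an embedding. Lemma~\ref{lem:basic}(4) completes the proof.
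\end{proof}

A few gradual chains are splitting algebras for a different reason: an element that is nearly idempotent has an idempotent square.

\begin{proposition}\label{prop:small}
\leavevmode
\begin{enumerate}
\item $\alg 2$ splits $\mtl$, $\smtl$, and $\imtl$, with trivial conjugate variety.
\item $\alg 2$ splits $\gmtl$, with conjugate variety defined by $(x\to x^2)^2\le x$.
\item $\alg G_3$ splits $\smtl$, and $\alg N_4$ splits $\imtl$. In both cases the conjugate variety is defined by $(x\to x^2)^2\le x\vee\neg x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because $\alg 2$ is a subalgebra of every nontrivial MTL-algebra.

In (2) and (3), the stated identity fails at the coatom of the named chain. By Lemma~\ref{lem:basic}(4), it suffices to embed that chain in every chain $\alg C$ of the variety in which the identity fails. Let it fail at $u\in C$, and put $d=u\to u^2$. Then $u<d^2$, so
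\[
ud\le u^2\le ud^2\le ud .
\]
Hence $u^2=ud=ud^2$, and $u^3=u^2d=ud^2=u^2$. It follows that $e=u^2$ is idempotent, and $e\le u<1$. In the signature of $\gmtl$, the set $\{e,1\}$ is a subalgebra isomorphic to $\alg 2$. This proves (2).

In (3) we also have $\neg u<d^2\le d$, so $e=ud\ne0$. If $\alg C\in\smtl$, then $\neg e=0$, and $\{0,e,1\}$ is a subalgebra isomorphic to $\alg G_3$. If $\alg C\in\imtl$, then $e<1$ and $e^2\neq0$ give $0<\neg e<e$. The set $\{0,\neg e,e,1\}$ is closed under $\cdot$ and $\neg$, and hence under $x\to y=\neg(x\cdot\neg y)$. It is a subalgebra isomorphic to $\alg N_4$.
\end{proof}

\section{Representation of gradual chains by triples}\label{sec:triples}

In a gradual chain, the powers of the coatom move through each class of the least nontrivial congruence one step at a time. The chain can therefore be recovered from its largest proper quotient and some numerical data. The multiplication below is a truncated form of Tamura's construction of commutative semigroups \cite{Tamura}. For extensions of totally ordered monoids along filters in general, see \cite{Vetterlein}.

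\begin{definition}\label{def:triple}
A \emph{triple} $(\alg B,\ell,\kappa)$ consists of a finite chain $\alg B$, possibly trivial, and functions $\ell\colon B\to\NN$ and $\kappa\colon B^2\to\NN$ such that, for all $x,x',y,z\in B$:
\begin{itemize}
\item[(T1)] $\ell(1)\ge1$, $\kappa(x,1)=0$, and $\kappa(x,y)=\kappa(y,x)$;
\item[(T2)] $\kappa(x,y)\le\ell(xy)\le\kappa(x,y)+\ell(x)$;
\item[(T3)] $\min\{\ell(xyz),\kappa(x,y)+\kappa(xy,z)\}=\min\{\ell(xyz),\kappa(y,z)+\kappa(yz,x)\}$;
\item[(T4)] if $x<x'$ and $xy=x'y$, then $\kappa(x,y)=\ell(xy)$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:unit}
Assume (T1). Then (T3) holds whenever one of $x,y,z$ is $1$, and the hypothesis of (T4) forces $x,y\ne1$. Condition (T2) holds for $y=1$, and for $x=1$ it says that $\ell(y)\le\ell(1)$. Thus, once (T1) holds and $\ell$ attains its maximum at $1$, the other conditions need only be checked for $x,y,z\neq1$.
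\end{remark}

Given a triple, let $\Ext(\alg B,\ell,\kappa)$ have universe $\{(x,i):x\in B,\ 0\le i\le\ell(x)\}$, ordered by
\[
(x,i)\le(y,j)\iff x<y,\ \text{ or }\ x=y\text{ and }i\ge j .
\]
The elements with first coordinate $x$ form the \emph{block} of $x$, and the block of $1$ is the \emph{top block}. For any $i\in\NN$, write $[x,i]$ for $(x,\min\{i,\ell(x)\})$. Define
\begin{equation}\label{eq:mult}
(x,i)\cdot(y,j)=[xy,\ \kappa(x,y)+i+j].
\end{equation}

\begin{lemma}\label{lem:ext}
$\Ext(\alg B,\ell,\kappa)$ is a gradual chain with unit $(1,0)$ and coatom $(1,1)$. With $z=x\to y$, its residual is given by
\begin{equation}\label{eq:arrow}
(x,i)\to(y,j)=
\begin{cases}
(z,0)&\text{if }xz<y,\\
(z,\max\{0,\ j-i-\kappa(x,z)\})&\text{if }xz=y.
\end{cases}
\end{equation}
The first projection is a homomorphism onto $\alg B$. The corresponding filter is the top block, which is the least nontrivial filter.
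\end{lemma}

\begin{proof}
By (T1), the product is commutative with unit $(1,0)$. By (T2), the right side of \eqref{eq:mult} is the least element of its block as soon as $i\ge\ell(x)$ or $j\ge\ell(y)$. Hence $[x,i]\cdot[y,j]=[xy,\kappa(x,y)+i+j]$ for all $i,j\in\NN$. It follows that
\[
((x,i)\cdot(y,j))\cdot(w,m)=[xyw,\ \kappa(x,y)+\kappa(xy,w)+i+j+m],
\]
and (T3) gives associativity.

Suppose that $(x,i)\le(x',i')$. The inequality $(x,i)(y,j)\le(x',i')(y,j)$ is clear if $x=x'$ or $xy<x'y$. In the remaining case, (T4) shows that $(x,i)(y,j)$ is the least element of the block of $x'y$. So multiplication is order-preserving, and we have a chain. Since $(1,1)\cdot(x,i)=[x,i+1]$, this chain is gradual and its coatom generates the top block as a filter.

If $(x,i)(w,m)\le(y,j)$, then $xw\le y$, and so $w\le z$. If $xz<y$, then $(x,i)(z,0)\le(y,j)$. If $xz=y$, then $(x,i)(z,m)\le(y,j)$ holds exactly when $\kappa(x,z)+i+m\ge j$. The least such $m\in\NN$ is at most $\ell(z)$, because $j\le\ell(xz)\le\kappa(x,z)+\ell(z)$. This proves \eqref{eq:arrow}, and the claim about the projection follows.
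\end{proof}

\begin{proposition}\label{prop:rep}
Every gradual chain is isomorphic to $\Ext(\alg B,\ell,\kappa)$ for some triple $(\alg B,\ell,\kappa)$.
\end{proposition}

\begin{proof}
Let $\alg A$ be gradual with coatom $c$. Let $F$ be the filter generated by $c$, let $e$ be its least element, and put $\alg B=\alg A/F$. Two elements $u,v$ lie in the same class exactly when $eu\le v$ and $ev\le u$. Thus the class of $u$ is an interval with least element $eu$.

For $x\in B$, let $t_x$ be the greatest element of the class $x$, and let $\ell(x)+1$ be the size of this class. As $e$ is a power of $c$, the sequence $t_x,ct_x,c^2t_x,\dots$ decreases strictly until it reaches $et_x$, and is constant afterwards. Because $\alg A$ is gradual, it passes through every element of the class. So $(x,i)\mapsto c^it_x$, for $0\le i\le\ell(x)$, is an order isomorphism onto $A$. Let $\kappa(x,y)$ be the unique $m\le\ell(xy)$ with $t_xt_y=c^mt_{xy}$. The product of $\alg A$ then corresponds to \eqref{eq:mult}.

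It remains to check the conditions. (T1) holds because $t_1=1$, $c\in F$, and multiplication is commutative. (T3) expresses $(t_xt_y)t_z=(t_yt_z)t_x$. For (T2), multiplication by $c$ fixes $c^{\ell(x)}t_x$, and hence fixes
\[
c^{\ell(x)}t_xt_y=c^{\ell(x)+\kappa(x,y)}t_{xy}.
\]
Therefore $\ell(x)+\kappa(x,y)\ge\ell(xy)$. For (T4), $x<x'$ gives $t_x\le et_{x'}$, so $t_xt_y\le et_{x'}t_y$. The right side is the least element of the class $x'y=xy$, whence $\kappa(x,y)=\ell(xy)$.
\end{proof}

We also need to recognize the triples that yield members of $\smtl$ and $\imtl$.

\begin{lemma}\label{lem:member}
Let $\alg A=\Ext(\alg B,\ell,\kappa)$.
\begin{enumerate}
\item If $|A|\ge3$, then $\alg A\in\smtl$ if and only if $\alg B$ is a nontrivial member of $\smtl$ and $\ell(0)=0$.
\item $\alg A\in\imtl$ if and only if $\alg B\in\imtl$ and
\begin{equation}\label{eq:inv}
\ell(x)+\kappa(x,\neg x)=\ell(0)\quad\text{for all }x\in B.
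\end{equation}
\item If $\alg A\in\imtl$, then $\ell(0)=\ell(1)$, and $\kappa(0,z)=\ell(0)$ for all $z\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $\alg A$ has no zero divisors. The coatom is nonzero, so its power $(1,\ell(1))$ is nonzero, and $\alg B$ is nontrivial. The product $(1,\ell(1))\cdot(0,0)$ is zero, so $(0,0)$ is the zero of $\alg A$; that is, $\ell(0)=0$. Also $\alg B\in\smtl$, being a quotient of $\alg A$. The converse is immediate from \eqref{eq:mult}.

For (2), formula \eqref{eq:arrow} gives
\[
\neg(x,i)=(\neg x,\ \max\{0,\ \ell(0)-i-\kappa(x,\neg x)\}).
\]
If $\alg B\in\imtl$ and \eqref{eq:inv} holds, then $\ell(\neg x)=\ell(x)$ and $\neg(x,i)=(\neg x,\ell(x)-i)$, so $\alg A\in\imtl$. Conversely, let $\alg A\in\imtl$. Then $\alg B\in\imtl$, and $\neg$ is an order-reversing bijection between the blocks of $\neg x$ and $x$. Hence $\neg(\neg x,0)=(x,\ell(x))$. Since $\kappa(\neg x,x)\le\ell(0)$, this is \eqref{eq:inv}.

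For (3), the first claim is \eqref{eq:inv} with $x=1$. If $z\ne1$, then $0<\neg z$ and $0\cdot z=\neg z\cdot z$, so the second claim follows from (T4).
\end{proof}

\section{Perturbing triples}\label{sec:perturb}

Conditions (T1)--(T4) are preserved when $\ell$ and $\kappa$ are multiplied by a positive integer. We first show that a chain can be recovered from a sequence of such multiples, even after each has been slightly altered. We then give a necessary condition for it to be recoverable from a single one. Both lemmas hold in either signature.

\begin{lemma}\label{lem:approx}
Let $\alg A=\Ext(\alg B,\ell,\kappa)$. For each $N\ge2$, let $\alg C_N=\Ext(\alg B,\ell_N,\kappa_N)$, where
\begin{equation}\label{eq:close}
|\ell_N(x)-N\ell(x)|\le1\quad\text{and}\quad|\kappa_N(x,y)-N\kappa(x,y)|\le1
\end{equation}
for all $x,y\in B$. Then $\alg A\in\gen(\{\alg C_N:N\ge2\})$.
\end{lemma}

\begin{proof}
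Define $h_N\colon A\to C_N$ by $h_N(x,i)=(x,\min\{Ni,\ell_N(x)\})$. The second coordinate differs from $Ni$ by at most $1$, since $Ni\le N\ell(x)\le\ell_N(x)+1$. The map $h_N$ preserves $1$ and the order, and hence also $\wedge$ and $\vee$.

Let $u,v\in A$, let $\star$ be $\cdot$ or $\to$, and write $u\star v=(w,m)$. The first coordinates in \eqref{eq:mult} and \eqref{eq:arrow}, and the case distinction in \eqref{eq:arrow}, depend only on $\alg B$. These formulas and \eqref{eq:close} therefore show that $h_N(u)\star h_N(v)=(w,m')$ with $|m'-Nm|\le3$. So $h_N(u)\star h_N(v)$ and $h_N(u\star v)$ lie in the same block, at most four steps apart. Writing $d_N$ for the coatom of $\alg C_N$, we get
\[
d_N^4\le(h_N(u)\star h_N(v))\leftrightarrow h_N(u\star v).
\]
Similarly, $h_N$ sends the least element of $\alg A$ into the lowest block of $\alg C_N$, at most one step above its least element.

Let $\alg C=\prod_{N\ge2}\alg C_N$, let $F$ be the filter generated by $d=(d_N)_N$, and put $h(u)=(h_N(u))_N$. By the preceding paragraph, $u\mapsto h(u)/F$ is a homomorphism $\alg A\to\alg C/F$. For the coatom $c=(1,1)$ of $\alg A$, the second coordinate of $h_N(c)$ is at least $N-1$. Thus $d_N^m\not\le h_N(c)$ whenever $N>m+1$, and so $h(c)\notin F$. The homomorphism is therefore an embedding.
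\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\alg A=\Ext(\alg B,\ell,\kappa)$ and $\alg C=\Ext(\alg B,\ell',\kappa')$. If $\alg A\in\gen(\alg C)$, then $q=\ell'(1)/\ell(1)$ is an integer, and $q$ divides $\ell'(x)$ for every $x\in B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(2), $\alg A$ embeds in a quotient of $\alg C$. Every proper quotient of $\alg C$ is a quotient of $\alg B$, and $|B|<|A|$. So there is an embedding $f\colon\alg A\to\alg C$. Let $\pi\colon\alg C\to\alg B$ be the projection, and put $L=\ell'(1)$.

Let $F$ be the top block of $\alg A$, and let $G$ be the filter $(\pi f)^{-1}(1)$. The map $\pi f$ is not injective, so $G$ is nontrivial and $F\subseteq G$. The least elements of $F$ and $G$ are idempotents other than $1$, and the only such idempotent in the top block of $\alg C$ is $(1,L)$. As $f$ is injective, $F=G$. Thus the image of $\pi f$ has $|A/F|=|B|$ elements, and $f[A]$ meets every block of $\alg C$.

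The set $S=\{m:(1,m)\in f[A]\}$ has $|F|=\ell(1)+1$ elements, and its greatest element is $L$. It is closed under nonnegative differences, because $(1,m')\to(1,m)=(1,m-m')$ for $m'\le m$. Hence $S$ consists of the multiples of its least positive element that do not exceed $L$. Counting shows that this element is $q$.

Now let $x\in B$, and choose $u\in f[A]$ in the block of $x$. Since $\ell'(x)\le L$, the subalgebra $f[A]$ contains
\[
(1,L)\to u=(x,0)\qquad\text{and}\qquad(1,L)\cdot u=(x,\ell'(x)).
\]
It therefore contains $(x,0)\to(x,\ell'(x))=(1,\ell'(x))$. So $\ell'(x)\in S$, and $q$ divides $\ell'(x)$.
\end{proof}

For the rest of this section, fix $\V\in\{\gmtl,\mtl,\smtl,\imtl\}$ and a chain $\alg A=\Ext(\alg B,\ell,\kappa)\in\V$ with $|A|\ge3$. Define disjoint subsets $P$ and $M$ of $B$ by
\[
P=\begin{cases}\{0,1\}&\text{if }\V=\imtl,\\ \{1\}&\text{otherwise,}\end{cases}
\qquad
M=\begin{cases}B\setminus\{0,1\}&\text{if }\V\in\{\smtl,\imtl\},\\ B\setminus\{1\}&\text{otherwise.}\end{cases}
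\]
For a statement $\Phi$, let $\chi(\Phi)$ be $1$ if $\Phi$ holds and $0$ if it does not. Our first perturbation lengthens the blocks indexed by $P$.

\begin{lemma}\label{lem:first}
For $N\ge2$, put
\[
\ell_N(x)=N\ell(x)+\chi(x\in P),\qquad
\kappa_N(x,y)=N\kappa(x,y)+\chi(x,y\ne1\text{ and }xy\in P).
\]
Then $(\alg B,\ell_N,\kappa_N)$ is a triple satisfying \eqref{eq:close}, and $\Ext(\alg B,\ell_N,\kappa_N)\in\V$.
\end{lemma}

\begin{proof}
Clearly (T1) and \eqref{eq:close} hold, and $\ell_N$ attains its maximum at $1$. By Remark~\ref{rem:unit}, we may assume that $x,y,z\ne1$. Then $\kappa_N(x,y)$ and $\ell_N(xy)$ receive the same increment $\chi(xy\in P)$, while $\ell_N(x)\ge N\ell(x)$. So (T2) and (T4) are inherited from the original triple.

Condition (T3) is inherited as well, once we show that
\begin{multline*}
\min\{\ell_N(xyz),\kappa_N(x,y)+\kappa_N(xy,z)\}\\
=N\min\{\ell(xyz),\kappa(x,y)+\kappa(xy,z)\}+\chi(xyz\in P).
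\end{multline*}
This is immediate if $xy\notin P$. If $xy\in P$, then $\V=\imtl$ and $xy=0$. In that case $\kappa(xy,z)=\ell(0)$ by Lemma~\ref{lem:member}(3), and both sides equal $N\ell(0)+1$.

If $\V=\smtl$, then $\alg B$ is nontrivial and $\ell_N(0)=N\ell(0)=0$. If $\V=\imtl$, then for each $x\in B$ exactly one of $\ell_N(x)$ and $\kappa_N(x,\neg x)$ receives an increment, so their sum is $N\ell(0)+1=\ell_N(0)$. In both cases Lemma~\ref{lem:member} gives membership in $\V$. For $\gmtl$ and $\mtl$ there is nothing more to prove.
\end{proof}

The second perturbation applies when the blocks indexed by $M$ are singletons. It doubles each of them.

\begin{lemma}\label{lem:second}
Suppose that $\ell(x)=\chi(x\in P)$ for all $x\in B$. For $N\ge2$, put $\ell_N(x)=N\ell(x)+\chi(x\in M)$ and
\[
\kappa_N(x,y)=
\begin{cases}
0&\text{if }x=1\text{ or }y=1,\\
\ell_N(xy)-\chi(\V=\imtl\text{ and }y=\neg x)&\text{otherwise.}
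\end{cases}
\]
Then $(\alg B,\ell_N,\kappa_N)$ is a triple satisfying \eqref{eq:close}, and $\Ext(\alg B,\ell_N,\kappa_N)\in\V$.
\end{lemma}

\begin{proof}
Call a pair $(x,y)$ \emph{special} if $\V=\imtl$, $x,y\ne1$, and $y=\neg x$. This condition is symmetric. A special pair satisfies $x,y\in M$ and $xy=0$, so that
\[
\ell_N(x)=\ell_N(y)=1,\qquad \ell_N(xy)=N,\qquad \kappa_N(x,y)=N-1 .
\]
Thus $\kappa_N$ takes values in $\NN$ and (T1) holds. Moreover, $\ell_N$ attains its maximum $N$ at $1$. By Remark~\ref{rem:unit}, we may assume that $x,y,z\neq1$.

Conditions (T2) and (T4) are trivial for pairs that are not special. For a special pair, (T2) reads $N-1\le N\le(N-1)+1$. The hypothesis of (T4) cannot hold for a special pair, because $x'\cdot\neg x=0$ implies $x'\le x$.

For (T3), it suffices to show that $\kappa_N(x,y)+\kappa_N(xy,z)\ge\ell_N(xyz)$, since both sides of (T3) are then $\ell_N(xyz)$. This is clear unless $(xy,z)$ is special. In that case $xy\in M$, so $xy\neq0$ and $(x,y)$ is not special. Hence $\kappa_N(x,y)=\ell_N(xy)=1$, and the sum is $N=\ell_N(xyz)$.

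Next we claim that $\kappa(x,y)=\ell(xy)$ for all $x,y\ne1$, from which \eqref{eq:close} follows. If $x\notin P$, then $\ell(x)=0$, and the claim follows from (T2) for the original triple. If $x\in P$, then $\V=\imtl$ and $x=0$, and Lemma~\ref{lem:member}(3) applies.

Finally, if $\V=\smtl$, then $0\notin P\cup M$, so $\ell_N(0)=0$. If $\V=\imtl$, then $\ell_N(x)+\kappa_N(x,\neg x)$ is $N+0$ for $x\in P$ and $1+(N-1)$ for $x\in M$. Both values equal $\ell_N(0)$. Lemma~\ref{lem:member} again gives membership in $\V$.
\end{proof}

\begin{example}
The chain $\alg G_3$ is represented by $\alg B=\alg 2$, $\ell(1)=1$, $\ell(0)=0$, and $\kappa=0$. For $\V=\mtl$, Lemma~\ref{lem:second} produces the chain $\alg C_N$ with elements
\[
0<s<d^N<\dots<d^2<d<1,
\]
where $d^{N+1}=d^N$ and $su=0$ for all $u\neq1$. The only candidate for a copy of $\alg G_3$ is $\{0,d^N,1\}$, and it is not a subalgebra, because $\neg d^N=s$. Its defect is $s\leftrightarrow0=d$, which becomes negligible compared with $d^N$ as $N$ grows. So $\alg G_3$ lies in the variety generated by all the $\alg C_N$, but in none of the varieties $\gen(\alg C_N)$. Each $\alg C_N$ has zero divisors, in agreement with the fact that $\alg G_3$ splits $\smtl$.
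\end{example}

\section{The splitting algebras of \texorpdfstring{$\gmtl$, $\mtl$, $\smtl$, and $\imtl$}{GMTL, MTL, SMTL, and IMTL}}\label{sec:main}

We can now combine the two halves of the argument.

\begin{theorem}\label{thm:main}
Let $\V$ be one of $\gmtl$, $\mtl$, $\smtl$, and $\imtl$. A subdirectly irreducible algebra $\alg A\in\V$ splits $\V$ if and only if one of the following holds.
\begin{enumerate}
\item $\alg A$ is a finite chain that skips.
\item $\alg A\cong\alg 2$.
\item $\V=\smtl$ and $\alg A\cong\alg G_3$.
\item $\V=\imtl$ and $\alg A\cong\alg N_4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The listed algebras split $\V$ by Theorem~\ref{thm:skip} and Proposition~\ref{prop:small}.

Conversely, suppose that $\alg A$ splits $\V$. By Lemma~\ref{lem:basic}(3), $\alg A$ is a finite chain. Assume that neither (1) nor (2) holds, so that $\alg A$ is gradual and $|A|\ge3$. By Proposition~\ref{prop:rep}, we may take $\alg A=\Ext(\alg B,\ell,\kappa)$. Let $P$ and $M$ be as in Section~\ref{sec:perturb}.

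Consider the triples of Lemma~\ref{lem:first}. By Lemmas~\ref{lem:approx} and~\ref{lem:basic}(1), we have $\alg A\in\gen(\Ext(\alg B,\ell_N,\kappa_N))$ for some $N\ge2$. By Lemma~\ref{lem:rigid}, $\ell(1)$ divides $\ell_N(1)=N\ell(1)+1$. Hence $\ell(1)=1$, and $\ell$ takes only the values $0$ and $1$. The same lemma shows that $N+1$ divides $\ell_N(x)=N\ell(x)$ for every $x\notin P$, which forces $\ell(x)=0$. In view of Lemma~\ref{lem:member}(3), we conclude that $\ell(x)=\chi(x\in P)$ for all $x\in B$.

We may therefore repeat the argument with the triples of Lemma~\ref{lem:second}. It yields $N\ge2$ such that $\ell_N(1)/\ell(1)=N$ divides $\ell_N(x)$ for every $x\in B$. Since $\ell_N(x)=1$ for $x\in M$, the set $M$ is empty.

If $\alg B$ were trivial, then $\alg A$ would have two elements. So $\alg B$ is nontrivial, and $M=\emptyset$ implies that $\V\in\{\smtl,\imtl\}$ and $\alg B\cong\alg 2$. The coatom of $\alg A$ is idempotent, because $\ell(1)=1$. If $\V=\smtl$, then $\ell(0)=0$ and $\alg A\cong\alg G_3$. If $\V=\imtl$, then $\ell(0)=1$ and $\alg A\cong\alg N_4$.
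\end{proof}

For simple algebras the criterion takes a familiar form.

\begin{corollary}
A finite simple MTL-chain with at least three elements splits $\mtl$ if and only if it is not an MV-chain.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ext}, $\Ext(\alg B,\ell,\kappa)$ is simple exactly when $\alg B$ is trivial. In that case \eqref{eq:mult} is truncated addition on $\{0,\dots,\ell(1)\}$. So the simple gradual chains are precisely the nontrivial finite MV-chains, and Theorem~\ref{thm:main} applies.
\end{proof}

Day \cite{Day} proved that the splitting lattices generate the variety of all lattices. The corresponding statement holds in our setting.

\begin{corollary}\label{cor:generate}
Let $\V$ be one of $\gmtl$, $\mtl$, $\smtl$, and $\imtl$. Every nontrivial finite chain in $\V$ embeds in an algebra that splits $\V$. Consequently, $\V$ is generated by its splitting algebras, and every proper subvariety of $\V$ is contained in a conjugate variety.
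\end{corollary}

\begin{proof}
Let $\alg A\in\V$ be a nontrivial finite chain, and let $\alg D$ be a copy of the GMTL-chain $\alg D_4$. Any finite chain having $\alg D$ as a filter skips. By Theorem~\ref{thm:skip}, it suffices to embed $\alg A$ in such a chain belonging to $\V$.

If $\V\neq\imtl$, take the ordinal sum in which $D$ is placed above $A\setminus\{1\}$ and $ux=x$ for $u\in D$ and $x\in A\setminus\{1\}$. It contains $\alg A$ as a subalgebra, and it has no zero divisors if $\alg A$ has none.

If $\V=\imtl$, we use a finite form of Jenei's rotation-annihilation construction \cite{Jenei}. Put $X=A\setminus\{0,1\}$, and let $D'=\{u':u\in D\}$ be a copy of $D$ with the reverse order. Order $D'\cup X\cup D$ by $D'<X<D$, and identify the elements $0$ and $1$ of $\alg A$ with $1'$ and $1$. Keep the products of $\alg D$ and $\alg A$, and extend them commutatively by
\[
ux=x,\qquad uv'=(u\to v)',\qquad xv'=u'v'=0\qquad(u,v\in D,\ x\in X).
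\]
This multiplication is order-preserving. It is associative for the following reasons. The monoid $D$ acts on $I=D'\cup X$, since $u\to(w\to v)=uw\to v$. The set $I$ is a semigroup, since $X\cup\{0\}$ is one and $D'\cdot I=\{0\}$. Lastly, $(ur)s=rs=u(rs)$ for all $u\in D$ and $r,s\in I$.

In the resulting chain, negation interchanges $u$ and $u'$ and agrees on $X$ with the negation of $\alg A$. So the chain is involutive. The subset $X\cup\{0,1\}$ is closed under $\cdot$ and $\neg$, and is a subalgebra isomorphic to $\alg A$.

The remaining assertions follow because $\V$ is generated by its finite chains.
\end{proof}

\section{Conclusion}

For MTL-algebras, splitting is decided by how the coatom acts. If multiplication by the coatom skips an element, then linearity prevents a close approximation of the coatom from lying above any power of the approximation error. An approximate copy of the chain thus becomes an exact copy in a quotient, and the fourth power of the diagram detects it. If no element is skipped, the chain is described by numerical data that can be rescaled and perturbed, and only the exceptions listed in Theorem~\ref{thm:main} remain splitting algebras.

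Theorem~\ref{thm:skip} applies in every subvariety of $\gmtl$ and $\mtl$, whereas the converse requires a variety that is generated by finite chains and contains the perturbations of Section~\ref{sec:perturb}. We have not determined the splitting algebras of cancellative prelinear semihoops, where the first requirement fails, or those of the noncommutative and nonintegral semilinear varieties.

\end{document}
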